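\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage{hyperref}

\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\WUSF}{WUSF}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof that the union of independent USFs on $\ZZ^d$ is transient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Archer, Nachmias, Shalev and Tang proved that an everywhere percolating subgraph of $\ZZ^d$, $d\geq 3$, becomes connected and transient when one adds to it an $\eps$-Bernoulli percolation on the uniform spanning forest. We give a short and elementary proof, in which the forest is revealed on one sphere at a time and only the expected number of clusters is tracked. No stochastic domination or renormalization is needed.
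\end{abstract}

\section{Introduction}
A \textit{uniform spanning tree} (UST) of a finite connected multigraph is a uniformly chosen element of its set of spanning trees. Let $B_n=[-n,n]^d\cap\ZZ^d$, and form the multigraph $B_n^*$ from $\ZZ^d$ by gluing all vertices outside $B_n$ together and erasing loops. As $n\to\infty$ the UST of $B_n^*$ converges weakly to the \textit{wired uniform spanning forest} (WUSF) of $\ZZ^d$; see Pemantle \cite{Pemantle} and \cite[Chapter 10]{LP}.

The trees of the WUSF are all infinite, and by a theorem of Morris \cite{Morris} they are all recurrent. Archer, Nachmias, Shalev and Tang \cite{ANST} showed that recurrence is lost once a small fraction of a second forest is added. To state their result, identify each subgraph of $\ZZ^d$ with its edge set, the vertex set being all of $\ZZ^d$, and call it \textbf{everywhere percolating} if it has no finite component. For $\eps\in(0,1]$, the $\eps$-$\WUSF$ is the intersection of the $\WUSF$ with an independent $\eps$-Bernoulli bond percolation.

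\begin{theorem}[{\cite[Theorem 1.1]{ANST}}]\label{thm:main}
Fix $d\geq 3$, $\eps\in(0,1]$ and an everywhere percolating subgraph $\Lambda$ of $\ZZ^d$. If $\omega$ is the $\eps$-$\WUSF$ of $\ZZ^d$, then with probability one $\Lambda\cup\omega$ is connected and transient.
\end{theorem}

Conditioning on one of two forests and letting it play the role of $\Lambda$ gives the following.

\begin{corollary}[\cite{ANST}]
If $\cF$ and $\cF'$ are independent $\WUSF$s of $\ZZ^d$, $d\geq 3$, then with probability one $\cF\cup\cF'$ is connected and transient.
\end{corollary}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. Beyond the definition of the WUSF, it relies only on P\'olya's theorem and the flow criterion for transience.

The case where $\omega$ is a Bernoulli percolation was studied by Benjamini, H\"aggstr\"om and Schramm \cite{BHS} for $d=2$, and by Benjamini and Tassion \cite{BT} for all $d\geq2$. The main estimate of \cite{BT} is that $B_n$ is connected within $B_{2n}$ with probability at least $1-Ce^{-c\sqrt n}$. It is proved by a union bound over unions of clusters, two nested iterations, and a pigeonhole argument that controls the clusters which enter an annulus without crossing it. The proof in \cite{ANST}, the only previous proof of Theorem \ref{thm:main} that we know of, shows that the $\eps$-$\WUSF$ dominates an auxiliary ``box percolation'' and adapts each of these steps to that model. Transience is then deduced by renormalization, using the theorems of Liggett, Schonmann and Stacey \cite{LSS} and of Grimmett, Kesten and Zhang \cite{GKZ}.

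We keep from \cite{BT} the idea of counting the clusters that meet a shrinking box, and from \cite{ANST} the idea of using a fresh region of space for each round of sprinkling. The new point is to take each region to be a single sphere. Every cluster that meets a box also meets its boundary sphere, and this sphere is connected. So if there are $N$ such clusters, some $N-1$ edges of the sphere join them into a tree, and each of these edges that is open lowers the count by one. Linearity of expectation now shows that $N-1$ decays geometrically in mean as we move inwards. A related layer-by-layer count of components was used by Ghaffari and Kuhn \cite[Section 3]{GK} for edge sampling in highly connected finite graphs. For transience we reroute a flow of finite energy along local detours, as Angel, Benjamini, Berger and Peres \cite{ABBP} did for Bernoulli percolation. This step requires no independence.

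\subsection{Tolerant percolation}
Since only expectations are involved, we need to control just one edge of $\omega$ at a time. The relevant property is a weak form of insertion tolerance.

\begin{definition}[$\delta$-tolerance]\label{def:tolerant}
Let $\delta\in(0,1)$. A random subgraph $\omega$ of $\ZZ^d$ is \textbf{$\delta$-tolerant} if
\[
\PP(e\in\omega\mid \omega\cap D)\geq\delta \qquad\text{almost surely,}
\]
for every edge $e$ and every finite set $D$ of edges, none of which shares an endpoint with $e$.
\end{definition}

We will see that the $\eps$-$\WUSF$ is $\frac{\eps}{2d}$-tolerant, so Theorem \ref{thm:main} is a special case of the next statement.

\begin{theorem}\label{thm:general}
Fix $d\geq 3$, $\delta\in(0,1)$ and an everywhere percolating subgraph $\Lambda$ of $\ZZ^d$. If $\omega$ is $\delta$-tolerant, then with probability one $\Lambda\cup\omega$ is connected and transient.
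\end{theorem}

\subsection{Organization}
Section \ref{sec:tolerance} checks that the $\eps$-$\WUSF$ is tolerant, and Section \ref{sec:general} contains the proof of Theorem \ref{thm:general}.

\section{Proof of Theorem \ref{thm:main} given Theorem \ref{thm:general}}\label{sec:tolerance}

The following bound is essentially \cite[Claim 2.1]{ANST}, where it is derived from Kirchhoff's formula. We use the standard edge exchange for spanning trees instead.

\begin{lemma}\label{lem:tolerant}
For every $\eps\in(0,1]$, the $\eps$-$\WUSF$ of $\ZZ^d$ is $\frac{\eps}{2d}$-tolerant.
\end{lemma}

\begin{proof}
Let $e=\{u,v\}$ and $D$ be as in Definition \ref{def:tolerant}, and let $A\subseteq D$. Take $n$ so large that $e$ and $D$ lie in $B_n$. Given a spanning tree $t$ of $B_n^*$ with $t\cap D=A$, let $f$ be the first edge of the path in $t$ from $v$ to $u$, and set $t'=(t\setminus\{f\})\cup\{e\}$. (If $e\in t$, then $f=e$ and $t'=t$.) Then $t'$ is a spanning tree containing $e$, and $t'\cap D=A$ because $e$ and $f$ are both incident to $v$. The pair $(t',f)$ determines $t$, and $f$ is one of the $2d$ edges at $v$. Hence the UST $\cF$ of $B_n^*$ satisfies
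\[
\PP(\cF\cap D=A)\leq 2d\,\PP(e\in\cF,\ \cF\cap D=A).
\]
Both events depend on finitely many edges, so the inequality also holds when $\cF$ is the $\WUSF$. Write the $\eps$-$\WUSF$ as $\omega=\cF\cap\xi$, with $\xi$ an independent $\eps$-Bernoulli percolation. Then $\PP(e\in\omega\mid\cF\cap D,\ \xi\cap D)\geq\frac{\eps}{2d}$, and the lemma follows since $\cF\cap D$ and $\xi\cap D$ determine $\omega\cap D$.
\end{proof}

Theorem \ref{thm:main} now follows from Theorem \ref{thm:general} with $\delta=\frac{\eps}{2d}$.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Put $W=\Lambda\cup\omega$ and $B_n^x=x+B_n$, and let $W\cap B_n^x$ be the subgraph of $W$ induced on $B_n^x$. We will show that for all $x\in\ZZ^d$ and all integers $1\leq m\leq n$,
\begin{equation}\label{eq:local}
\PP\big(\text{some two vertices of $B_m^x$ are not connected in $W\cap B_n^x$}\big)\leq (2n+1)^d(1-\delta)^{n-m}.
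\end{equation}
For $n=2m$ this improves the stretched exponential bounds of \cite{BT} and \cite{ANST} to an exponential one.

\subsection{Proof of Theorem \ref{thm:general} assuming \eqref{eq:local}}

Letting $n\to\infty$ in \eqref{eq:local} for each fixed $m$ shows that $W$ is almost surely connected.

For transience, orient every edge $e$ of $\ZZ^d$ from $e^-$ to $e^+$ in the direction of increasing coordinate. For a real function $\theta$ on the edges, set
\[
\dv\theta(x)=\sum_{e:\,e^-=x}\theta(e)-\sum_{e:\,e^+=x}\theta(e).
\]
We call $\theta$ a \textit{unit flow} if $\dv\theta=\one_{\{0\}}$, and its \textit{energy} is $\sum_e\theta(e)^2$. By the criterion of T.~Lyons \cite{Lyons}, \cite[Theorem 2.11]{LP}, a connected subgraph of $\ZZ^d$ is transient if and only if it supports a unit flow of finite energy. Since $\ZZ^d$ is transient for $d\geq3$, we may fix a deterministic unit flow $\theta$ of finite energy on $\ZZ^d$. We now move it onto $W$.

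For each edge $e$ of $\ZZ^d$, take the least $n\geq1$ for which $W\cap B_n^{e^-}$ contains a simple path from $e^-$ to $e^+$, and let $\gamma_e$ be the first such path in some fixed ordering. If $\gamma_e$ uses the edge $f$, then $n\geq\|e^--f^-\|_\infty$. So \eqref{eq:local} with $m=1$ gives
\[
a(e,f):=\PP(f\in\gamma_e)^{1/2}\leq C\exp\big(-c\|e^--f^-\|_\infty\big),
\]
where $c>0$ and $C<\infty$ depend only on $d$ and $\delta$. In particular, there is $M<\infty$ such that
\begin{equation}\label{eq:sums}
\sup_f\sum_e a(e,f)\leq M\qquad\text{and}\qquad\sup_e\sum_f a(e,f)\leq M.
\end{equation}

Let $\chi_e(f)$ be $1$ if $\gamma_e$ traverses $f$ forwards, $-1$ if it traverses $f$ backwards, and $0$ otherwise. Define
\[
\theta'(f)=\sum_e\theta(e)\chi_e(f).
\]
Almost surely each of these sums has finitely many non-zero terms, because $\sum_e\PP(f\in\gamma_e)\leq M$. The function $\theta'$ is supported on $W$. Since $\dv\chi_e=\one_{\{e^-\}}-\one_{\{e^+\}}$, we have $\dv\theta'=\dv\theta$, so $\theta'$ is a unit flow. As $\chi_e(f)$ has norm $a(e,f)$ in $L^2(\PP)$, the triangle inequality followed by Cauchy--Schwarz and \eqref{eq:sums} gives
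\[
\EE\big[\theta'(f)^2\big]\leq\Big(\sum_e|\theta(e)|\,a(e,f)\Big)^2\leq M\sum_e\theta(e)^2a(e,f).
\]
Summing over $f$ and using \eqref{eq:sums} again, the expected energy of $\theta'$ is at most $M^2\sum_e\theta(e)^2<\infty$. Hence $W$ is almost surely transient. \qed

\subsection{Proof of \eqref{eq:local}}

Translating $\Lambda$ and $\omega$ preserves the hypotheses, so we may assume that $x=0$. For $r\geq1$ let $S_r=\{y\in\ZZ^d:\|y\|_\infty=r\}$, and let $E(S_r)$ be the set of edges with both endpoints in $S_r$. The graph $(S_r,E(S_r))$ is connected: it is the union of the $2d$ faces of $B_r$, each face is connected, and any two faces that are not opposite intersect.

Fix $m\leq n$. For $m\leq r\leq n$ put $D_r=\bigcup_{r<s\leq n}E(S_s)$, and define a graph on the vertex set $B_n$ by
\[
H_r=(\Lambda\cap B_n)\cup(\omega\cap D_r).
\]
Thus $H_n\subseteq H_{n-1}\subseteq\dots\subseteq H_m\subseteq W\cap B_n$. Let $N_r\geq1$ be the number of components of $H_r$ that meet $B_r$.

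\begin{claim}\label{cl:sphere}
For $m<r\leq n$ we have $\EE[N_{r-1}-1]\leq(1-\delta)\,\EE[N_r-1]$.
\end{claim}

\begin{proof}
Condition on $\omega\cap D_r$, which determines $H_r$. As $\Lambda$ is everywhere percolating, each vertex of $B_r$ is joined to $S_r$ by a path of $\Lambda$ inside $B_r$. So the $N_r$ components of $H_r$ that meet $B_r$ all meet $S_r$, and they partition it into $N_r$ non-empty classes. Identifying each class to a point turns $(S_r,E(S_r))$ into a connected multigraph on $N_r$ vertices. Choose, by a fixed rule, a spanning tree $T\subseteq E(S_r)$ of this multigraph, so that $|T|=N_r-1$.

Because $T$ is a tree, adding the edges of $T\cap\omega$ to $H_r$ merges these $N_r$ components into exactly $N_r-|T\cap\omega|$ components. The resulting graph is contained in $H_{r-1}$, and $B_{r-1}\subseteq B_r$. Therefore
\[
N_{r-1}-1\leq N_r-1-|T\cap\omega|.
\]
The set $T$ is determined by $\omega\cap D_r$, and no edge of $E(S_r)$ shares an endpoint with an edge of $D_r$. By $\delta$-tolerance, $\EE\big[\,|T\cap\omega|\ \big|\ \omega\cap D_r\big]\geq\delta(N_r-1)$. Taking expectations proves the claim.
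\end{proof}

On the event in \eqref{eq:local} we have $N_m\geq2$. By Markov's inequality, Claim \ref{cl:sphere} and the trivial bound $N_n\leq|B_n|$,
\[
\PP(N_m\geq2)\leq\EE[N_m-1]\leq(1-\delta)^{n-m}\,\EE[N_n-1]\leq(2n+1)^d(1-\delta)^{n-m}.
\]
This proves \eqref{eq:local}, and with it Theorems \ref{thm:general} and \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABBP}
O.~Angel, I.~Benjamini, N.~Berger and Y.~Peres.
Transience of percolation clusters on wedges.
\textit{Electron. J. Probab.}, 11:655--669, 2006.

\bibitem{ANST}
E.~Archer, A.~Nachmias, M.~Shalev and P.~Tang.
The union of independent USFs on $\ZZ^d$ is transient.
arXiv:2311.09183, 2023.

\bibitem{BHS}
I.~Benjamini, O.~H\"aggstr\"om and O.~Schramm.
On the effect of adding $\epsilon$-Bernoulli percolation to everywhere percolating subgraphs of $\ZZ^d$.
\textit{J. Math. Phys.}, 41:1294--1297, 2000.

\bibitem{BT}
I.~Benjamini and V.~Tassion.
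Homogenization via sprinkling.
\textit{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:997--1005, 2017.

\bibitem{GK}
M.~Ghaffari and F.~Kuhn.
Distributed minimum cut approximation.
arXiv:1305.5520, 2013.

\bibitem{GKZ}
G.~R. Grimmett, H.~Kesten and Y.~Zhang.
Random walk on the infinite cluster of the percolation model.
\textit{Probab. Theory Related Fields}, 96:33--44, 1993.

\bibitem{LSS}
T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey.
Domination by product measures.
\textit{Ann. Probab.}, 25:71--95, 1997.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\textit{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{Lyons}
T.~Lyons.
A simple criterion for transience of a reversible Markov chain.
\textit{Ann. Probab.}, 11:393--402, 1983.

\bibitem{Morris}
B.~Morris.
The components of the wired spanning forest are recurrent.
\textit{Probab. Theory Related Fields}, 125:259--265, 2003.

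\bibitem{Pemantle}
R.~Pemantle.
Choosing a spanning tree for the integer lattice uniformly.
\textit{Ann. Probab.}, 19:1559--1574, 1991.

\end{thebibliography}

\end{document}
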